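\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\title{Nearly tight bounds on the query complexity\\ of high rate affine-invariant codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kopparty, Meir, Ron-Zewi and Saraf obtained locally-correctable codes of constant rate with $\exp(O(\sqrt{\log n\log\log n}))$ queries by amplifying the distance of multiplicity codes. They asked whether better starting codes exist when the relative distance may be sub-constant. The exponent $1/2$ has not been improved, and the known general lower bounds are only logarithmic.

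We prove that the exponent $1/2$ is optimal for linear affine-invariant codes of fixed characteristic, over alphabets of any size. If such a code has constant rate, has alphabet $\F^w$, and is locally correctable, decodable or testable with $q$ queries, then $qw\ge\exp(\Omega(\sqrt{\log n/\log\log n}))$. Nothing is assumed about how the queries are chosen, and the relative distance may be arbitrarily small. For $w=1$ we prove $q\ge n^{\Omega(1/\log\log n)}$ at constant rate, and we prove that $(\log n)^a$ queries force dimension $n^{1-\Omega(1/a)}$. The three bounds are nearly attained by multiplicity codes, lifted codes and Reed--Muller codes respectively.

The main tool is a growth theorem for random products of subspaces, derived from a linear form of Pl\"unnecke's inequality. The question for codes without symmetry remains open.
\end{abstract}

\section{Introduction}

We consider three kinds of codes with local algorithms.
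\begin{itemize}
\item In a \textsf{locally-correctable code (LCC)}, each codeword symbol can be recovered from a few symbols of a corrupted codeword.
\item In a \textsf{locally-decodable code (LDC)}, the same holds for each message symbol.
\item In a \textsf{locally-testable code (LTC)}, membership in the code can be checked by reading a few symbols.
\end{itemize}
A central question is how few queries suffice at constant rate. Reed--Muller codes need $n^\beta$ queries \cite{BFLS91}. Multiplicity codes \cite{KSY14}, lifted codes \cite{GKS13} and expander codes \cite{HOW13} achieve this with rate close to $1$. Kopparty, Meir, Ron-Zewi and Saraf \cite{KMRS17} reached $\exp(O(\sqrt{\log n\log\log n}))$ queries for all three tasks. They start from a code of sub-constant relative distance and apply the distance amplification of \cite{AL96}. Their first open question is whether there are better codes to start from.

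For testing, constantly many queries are now known to suffice \cite{DELLM22,PK22}. Relaxed correction \cite{KM24} and approximate list decoding \cite{DHIP26} are possible with polylogarithmically many. For exact correction and decoding, the exponent $1/2$ still stands, and the lower bounds are at most logarithmic \cite{KT00,Woo07}. The recent constant-query LDCs of \cite{BPP26} have superpolynomial length and do not affect this regime.

Reed--Muller, lifted and multiplicity codes have a common feature. Their coordinates can be identified with a field $\F_n$ so that the maps $y\mapsto by+c$ preserve the code. For multiplicity codes one must also apply a fixed linear map to each symbol, because derivatives transform by the chain rule. We call all such codes \textsf{affine-invariant} (Definition~\ref{def:inv}). This class contains every linear code invariant under the affine group of $\F_Q^m$, over a field of the same characteristic. It is the natural place to look for a better starting code. We show that it contains none, up to $\log\log n$ factors in the exponent.

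In the next three theorems the characteristic $p$ is fixed. A \textsf{$q$-query code} is an LCC, LDC or LTC with $q\ge2$ queries, in the weak sense of Section~\ref{sec:local}.

\begin{theorem}[Constant rate, any alphabet]\label{thm:main}
Every affine-invariant $q$-query code of block length $n$, constant rate and alphabet $\F^w$ satisfies
\[
\log q\cdot\log\log(4q)\cdot\log(2w)=\Omega(\log n).
\]
In particular, $q\cdot w\ge\exp\big(\Omega(\sqrt{\log n/\log\log n})\big)$.
\end{theorem}

The product $qw$ is the number of field elements read. In the multiplicity codes used in \cite{KMRS17}, both $q$ and $w$ are $\exp(O(\sqrt{\log n\log\log n}))$. Theorem~\ref{thm:main} also shows that their large alphabet cannot be avoided.

\begin{theorem}[Constant rate, scalar alphabet]\label{thm:scalar}
Every affine-invariant $q$-query code of block length $n$, constant rate and $w=O(1)$ has $q\ge n^{\Omega(1/\log\log n)}$.
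\end{theorem}

Lifted codes match this up to a factor $\log\log\log n$ in the exponent. The last theorem concerns the other end of the tradeoff between rate and queries.

\begin{theorem}[Polylogarithmic query complexity]\label{thm:polylog}
Fix $a\ge1$. For large $n$, every affine-invariant $q$-query code with $w=1$ and $q\le(\log n)^a$ has dimension at most $n^{1-1/(100a)}$.
\end{theorem}

Reed--Muller codes have dimension $n^{1-1/a+o(1)}$ here, so only the constant $100$ can be improved. The matching codes are described in Section~\ref{sec:examples}.

\paragraph*{What is not proved.}
We neither construct better unrestricted codes nor prove a lower bound for them. The output of distance amplification is not affine-invariant, and our theorems constrain its input. Some hypothesis beyond the existence of short parity checks is necessary, because the LTCs of \cite{DELLM22,PK22} violate our bounds.

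\paragraph*{Earlier bounds for affine-invariant codes.}
Kaufman and Sudan \cite{KS08} began the study of these codes through their monomials. Ben-Sasson and Sudan \cite{BS11} showed that, over a fixed field, a parity check of weight $q$ forces dimension $(\log n)^{O(q)}$. Bhattacharyya and Gopi \cite{BG17} treated nonlinear affine-invariant codes with constant $q$. These are the closest earlier results we know of, and they give no information once $q$ exceeds $\log n$.

\paragraph*{The method.}
The proof uses only the existence of parity checks on few symbols. If $y^i$ belongs to a scalar affine-invariant code, then a check $\sum_{z\in T}a_zf(z)=0$ gives $\sum_{z\in T}a_zz^j=0$ for every $j$ whose base-$p$ digits are at most those of $i$. This step is standard \cite{KS08,BS11}. We add three observations.

First, the span of these functions $z^j$ is a product of subspaces of functions on $T$, one for each window of about $\log_p|T|$ digits of $i$. The subspace given by a window and the subspace given by the complementary digits multiply to the whole space. By a Pl\"unnecke-type inequality, one of the two must cause substantial growth. We deduce that $O(\log\log|T|)$ random windows nearly fill the space, whatever the set $T$ is.

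Second, over the alphabet $\F^w$ the dilations no longer separate the monomials, and up to $2w$ exponents interact. An entropy argument finds a block of digits in which they rarely interfere, provided that there are many more than $\log w$ blocks. This produces the product $\log q\cdot\log w$, and hence the square root.

Third, one exponent may carry a space of coefficients of large dimension. We remove one dimension at a time, in an order fixed before the digits are drawn, so that the same digits serve all the steps.

The proof of Lemma~\ref{lem:plun} is Petridis's argument \cite{Pet12}, which was adapted to vector spaces in \cite{Lec14,BL17}. The layers of Section~\ref{sec:growth} are the principal partition of a matroid \cite{Fuj80}.

\paragraph*{Organization of this paper.}
Section~\ref{sec:prelim} reduces local algorithms to parity checks. Section~\ref{sec:const} proves Theorems~\ref{thm:main} and~\ref{thm:scalar}, using a lemma proved in Section~\ref{sec:growth}. Section~\ref{sec:polylog} proves Theorem~\ref{thm:polylog}. Matching codes and open questions appear in Sections~\ref{sec:examples} and~\ref{sec:open}.

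\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. Throughout, $p$ is a prime, $n=p^\ell$, $\F$ is a finite field of characteristic $p$, and $\Sigma=\F^w$. We regard $\F$ and $\F_n$ as subfields of the algebraic closure $\K$ of $\F_p$.

\subsection{Affine-invariant codes}

A \textsf{code} is an $\F$-linear space $C$ of functions $\F_n\to\Sigma$. Its \textsf{rate} is $\dim C/(wn)$.

\begin{definition}\label{def:inv}
A code $C$ is \textsf{affine-invariant} if there are a generator $g$ of $\F_n^*$ and an invertible linear map $R:\Sigma\to\Sigma$ with the following property. For all $f\in C$ and $c\in\F_n$, the functions $y\mapsto f(y+c)$ and $y\mapsto Rf(gy)$ belong to $C$.
\end{definition}

\begin{definition}
A \textsf{$K$-check} of $C$ is a family $(\varphi_z)_{z\in T}$ of linear functionals on $\Sigma$, with $T\subseteq\F_n$ and $|T|\le K$, such that $\sum_{z\in T}\varphi_z(f(z))=0$ for all $f\in C$. A symbol $v\in\Sigma$ is \textsf{undetected} if $\varphi_z(v)=0$ for every $K$-check and every $z$. We say that $C$ has \textsf{locality $K$} if $0$ is the only undetected symbol.
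\end{definition}

Equivalently, the functionals that occur in $K$-checks span the dual space of $\Sigma$.

\subsection{Local algorithms}\label{sec:local}

The following requirements are weaker than the usual ones. In each case the algorithm is randomized and makes at most $q$ queries.
\begin{itemize}
\item \textbf{LCC:} Given a position and a word that differs from $f\in C$ in at most one symbol, the algorithm outputs the symbol of $f$ at that position with probability at least $2/3$.
\item \textbf{LDC:} There is a linear encoding of $\F^k$ onto $C$. Given an index and an encoding with at most $q$ corrupted symbols, the algorithm outputs that message coordinate with probability at least $2/3$.
\item \textbf{LTC:} The code has no word of weight one. The algorithm is non-adaptive, always accepts codewords, and rejects every other word with positive probability.
\end{itemize}
Correctors and decoders may be adaptive.

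\begin{proposition}\label{prop:local}
Let $C\neq\{0\}$ be an affine-invariant $q$-query code with alphabet $\F^w$. Then there is an affine-invariant code of locality $2q$ with the same block length and dimension, and with alphabet $\F^{w'}$ for some $w'\le w$.
\end{proposition}

\begin{proof}
Let $\Sigma_0$ be the subspace of symbols that are undetected by $2q$-checks.

Suppose that $C$ is an LCC or an LTC, and that $v\in\Sigma_0$ is nonzero. Let $u$ be the word that equals $v$ at position $0$ and vanishes elsewhere. It satisfies all $2q$-checks, so on every set of $2q$ positions it agrees with a codeword. A tester would therefore always accept $u$, which is impossible.

For a corrector, take $f\in C$ uniformly at random. The words $f$ and $f+u$ have the same distribution on any $q+1$ positions, so no algorithm with $q+1$ queries distinguishes them. On $f$, the corrector for position $0$ returns the word's own symbol at $0$ with probability at least $2/3$. On $f+u$ it does so with probability at most $1/3$. This is a contradiction. In both cases $\Sigma_0=0$, and $C$ itself has locality $2q$.

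Now suppose that $C$ is an LDC, and fix a message coordinate $x$. For a uniformly random codeword, $x$ is either a linear function of the symbols on a given set of positions or independent of them. We claim that, for each set $S_0$ of at most $q$ positions, some set of at most $q$ positions outside $S_0$ determines $x$. Otherwise, after overwriting $S_0$ with zeros, the decoder's output is independent of $x$ and is correct with probability at most $1/2$.

Applying the claim twice gives two disjoint sets that determine $x$. The difference of the two linear formulas is a $2q$-check. Hence $x$ vanishes on every codeword with all its symbols in $\Sigma_0$. This holds for every $x$, so reducing the symbols modulo $\Sigma_0$ is injective on $C$. If $(\varphi_z)$ is a check, then placing $\varphi_z\circ R$ at position $gz$ gives another check, so $R\Sigma_0=\Sigma_0$. The reduced code is therefore affine-invariant, and it has locality $2q$.
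\end{proof}

\subsection{Digits and products of subspaces}

Integers $0\le i<n$ are written with $\ell$ digits in base $p$. We write $j\preceq i$ if each digit of $j$ is at most the corresponding digit of $i$. By Lucas's theorem, $\binom ij\not\equiv0\pmod p$ exactly when $j\preceq i$. A \textsf{window} is a set of consecutive digit positions.

For a finite set $T$, we multiply elements of $\K^T$ pointwise. For subspaces $A,B\subseteq\K^T$, the product $AB$ is the span of all $ab$ with $a\in A$ and $b\in B$. The restriction of $A$ to $S\subseteq T$ is $A|_S$.

For $T\subseteq\F_n$ and a set $J$ of digit positions, define
\[
B_J(i)=\spn\{\,z\mapsto z^j \;:\; j\preceq i,\text{ and the digits of $j$ outside $J$ are zero}\,\}\subseteq\K^T,
\]
with $0^0=1$. This space contains the constant function $1$ and depends only on the digits of $i$ in $J$. If $J$ and $J'$ are disjoint, then $B_{J\cup J'}(i)=B_J(i)B_{J'}(i)$.

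The map $z\mapsto z^{p^d}$ is injective. Polynomial interpolation therefore gives
\begin{equation}\label{eq:interp}
\spn\{z^{jp^d}:0\le j<p^\kappa\}=\K^T\qquad\text{whenever }p^\kappa\ge|T|.
\end{equation}

\section{Codes of constant rate}\label{sec:const}

By Proposition~\ref{prop:local}, Theorems~\ref{thm:main} and~\ref{thm:scalar} follow from the next statement.

\begin{theorem}[Main theorem]\label{thm:locality}
Let $C$ be an affine-invariant code with block length $n=p^\ell$, alphabet $\F^w$, rate $\rho>0$ and locality $K\ge2$. Then
\[
\log n\le O\!\left(\frac{\log(2/\rho)}{\rho}\right)\cdot\log(2w)\cdot\log(pK)\cdot\log\log(4K),
\]
where the implied constant is absolute.
\end{theorem}

We first normalize the code. The order of $R$ is $p^e$ times a number prime to $p$, for some $e$. Replace $(R,g)$ by $(R^{p^e},g^{p^e})$. Then $g$ is still a generator, and $R$ is diagonalizable over $\K$.

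Next, extend scalars from $\F$ to $\K$, keeping the names $C$ and $\Sigma$. This preserves the dimension, the invariance and the checks. The functionals in the checks still span the dual of $\Sigma$. Write $\Sigma=\bigoplus_\lambda\Sigma_\lambda$ for the decomposition into eigenspaces of $R$.

For a subspace $V\subseteq\Sigma$, define
\[
U_J(V,i)=\Big\{v\in V:\ \sum_{z\in T}\varphi_z(v)\,b(z)=0\text{ for all $K$-checks $(\varphi_z)_{z\in T}$ and all }b\in B_J(i)\Big\}.
\]
The proof has two steps. The first bounds the rate in terms of these spaces, and the second shows that they are usually small. Below, $i$ is uniform in $\{0,\dots,n-1\}$ and $\kappa=\lceil\log_pK\rceil$.

\begin{lemma}\label{lem:separate}
Let $J_1,\dots,J_m$ be disjoint sets of digit positions. Suppose that $\E_i\dim U_{J_u}(\Sigma_\lambda,i)\le\eta\dim\Sigma_\lambda$ for all $u$ and $\lambda$. Then $\rho\le\eta+\ln(2w)/m$.
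\end{lemma}

\begin{lemma}\label{lem:kernel}
There is an integer $r=O(\log\log(4K))$ with the following property. If $J$ is a union of $kr$ disjoint windows of length $\kappa$, then $\E_i\dim U_J(V,i)\le2^{-k}\dim V$ for every subspace $V\subseteq\Sigma$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:locality}]
Let $k=\lceil\log(2/\rho)\rceil$ and $m=\lfloor\ell/(kr\kappa)\rfloor$. Choose $m$ disjoint sets of positions, each made of $kr$ windows. If $m\ge1$, the two lemmas give $\rho\le\rho/2+\ln(2w)/m$. So in every case $m\le2\ln(2w)/\rho$. The theorem follows from $\ell<(m+1)kr\kappa$ and $\kappa\log p\le\log(pK)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:separate}}

\paragraph*{Decomposing the code.}
Write each word uniquely as $f(y)=\sum_{i=0}^{n-1}f_iy^i$ with $f_i\in\Sigma$. The operator $f(y)\mapsto Rf(gy)$ multiplies $vy^i$ by $\lambda g^i$ when $v\in\Sigma_\lambda$. It is thus diagonalizable. Since it preserves $C$, the code is the direct sum of its eigenspaces $C_\mu$.

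Fix $\mu$. Let $V_i=\Sigma_{\mu g^{-i}}$, let $I=\{i:V_i\neq0\}$, and let $w_\mu=\sum_{i\in I}\dim V_i$. Every $f\in C_\mu$ has $f_i\in V_i$ for all $i$. Each eigenvalue of $R$ accounts for at most two exponents, so $|I|\le2w$.

By translation invariance, every check gives a polynomial $\sum_z\varphi_z(f(y+z))$ of degree less than $n$ that vanishes on $\F_n$. All its coefficients are zero, so for every $e$,
\begin{equation}\label{eq:coef}
\sum_{i'\succeq e}\binom{i'}{e}\sum_{z\in T}\varphi_z(f_{i'})\,z^{i'-e}=0.
\end{equation}

\paragraph*{Discarding interfering exponents.}
Fix $u$. Group the elements of $I$ by their digits outside $J_u$. In each group, \textsf{keep} one exponent with the largest $\dim V_i$ and \textsf{discard} the others. Let $\varepsilon_uw_\mu$ be the sum of $\dim V_i$ over the discarded exponents.

Let $X\in I$ be random, with $\Pr[X=i]=\dim V_i/w_\mu$. A distribution whose largest probability is $\pi$ has entropy at least $\ln(1/\pi)\ge1-\pi$, in nats. Applying this within each group gives
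\[
\varepsilon_u\le H(X_{J_u}\mid\text{digits of $X$ outside }J_u)\le H(X_{J_u}\mid X_{J_1},\dots,X_{J_{u-1}}).
\]
By the chain rule,
\begin{equation}\label{eq:entropy}
\sum_{u=1}^m\varepsilon_u\le H(X)\le\ln(2w).
\end{equation}

\paragraph*{Leading coefficients.}
The words of $C_\mu$ whose discarded coefficients vanish form a subspace of codimension at most $\varepsilon_uw_\mu$. Order the kept exponents by decreasing sum of the digits outside $J_u$. Let $f$ be a nonzero word of this subspace, and let $f_i$ be its first nonzero coefficient. We claim that $f_i\in U_{J_u}(V_i,i)$.

Take $j\preceq i$ with all its nonzero digits in $J_u$, and apply \eqref{eq:coef} with $e=i-j$. The numbers $e$ and $i$ agree outside $J_u$. Consider any $i'\in I$ with $i'\ne i$ and $i'\succeq e$. If $i'$ agrees with $i$ outside $J_u$, it was discarded. Otherwise its digit sum outside $J_u$ is larger than that of $i$, so it was discarded or precedes $i$. In all cases $f_{i'}=0$.

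Only the term $i'=i$ remains, and $\binom{i}{e}\neq0$. Thus $\sum_z\varphi_z(f_i)z^j=0$, which proves the claim. Filtering the subspace by the position of the first nonzero coefficient now gives
\[
\dim C_\mu\le\varepsilon_uw_\mu+\sum_{i\in I}\dim U_{J_u}(V_i,i).
\]

Average over $u$ using \eqref{eq:entropy}, and sum over $\mu$. Each pair $(\lambda,i)$ belongs to exactly one $\mu$, and $\sum_\mu w_\mu=wn$. Therefore $\dim C\le wn\ln(2w)/m+\eta wn$. \qed

\subsection{Proof of Lemma~\ref{lem:kernel}}

We say that $A\subseteq\K^T$ \textsf{isolates} $z\in T$ if $A$ contains the indicator function of $z$. The following lemma is proved in Section~\ref{sec:growth}.

\begin{lemma}[Isolation]\label{lem:isolate}
There is an integer $r=O(\log\log(4K))$ with the following property. Let $T\subseteq\F_n$ satisfy $1\le|T|\le K$, and let $J$ be a union of $r$ disjoint windows of length $\kappa$. Then some $z\in T$ is isolated by $B_J(i)$ with probability at least $1/2$.
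\end{lemma}

First let $k=1$. We build a chain $V=V_0\supset V_1\supset\dots\supset V_{\dim V}=0$ that does not depend on $i$. Given $V_s\ne0$, locality provides a check $(\varphi_z)$ for which
\[
T_s=\{z:\varphi_z\text{ does not vanish on }V_s\}
\]
is nonempty. Let $z_s\in T_s$ be the point given by Lemma~\ref{lem:isolate} for $T_s$, and put $V_{s+1}=V_s\cap\ker\varphi_{z_s}$. This has codimension one in $V_s$.

Write $U=U_J(V,i)$, and suppose that $B_J(i)$ isolates $z_s$ within $T_s$. For $v\in U\cap V_s$, the points outside $T_s$ contribute nothing to the equations that define $U$. These equations therefore give $\varphi_{z_s}(v)=0$, so $U\cap V_s=U\cap V_{s+1}$. It follows that $\dim U$ is at most the number of steps at which isolation fails. The expectation of this number is at most $\frac12\dim V$.

For general $k$, add $r$ windows at a time. If $J'$ and $J''$ are disjoint, then
\[
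U_{J'\cup J''}(V,i)\subseteq U_{J''}\big(U_{J'}(V,i),\,i\big).
\]
The space $U_{J'}(V,i)$ is independent of the digits in $J''$. So each new group of windows at least halves the expected dimension. \qed

\section{Growth of products of subspaces}\label{sec:growth}

To prove Lemma~\ref{lem:isolate}, we show that a space grows under multiplication unless it is concentrated on few points. Growth may be uneven across $T$, so we measure it separately on parts of $T$.

\subsection{A Pl\"unnecke inequality}

\begin{lemma}\label{lem:plun}
Let $A,B\subseteq\K^T$ be subspaces with $1\in B$ and $B^h=\K^T$, and let $\beta>1$. Then there is a set $S\subseteq T$ with
\[
|S|\le\beta^h\dim A\qquad\text{and}\qquad\dim A|_{T\setminus S}\le\frac{\dim AB-\dim A}{\beta-1}.
\]
\end{lemma}

\begin{proof}
Choose a subspace $X\subseteq A$ that maximizes $\beta\dim X-\dim XB$. Then every subspace $Y\subseteq X$ satisfies
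\begin{equation}\label{eq:max}
\dim XB-\dim YB\le\beta(\dim X-\dim Y).
\end{equation}

We claim that $\dim XBD\le\beta\dim XD$ for every subspace $D$ that contains $1$. Since $\K$ is infinite, $D$ has a basis $d_1,d_2,\dots$ of nowhere-vanishing functions. Put $D_s=\spn\{d_1,\dots,d_s\}$ and $Y_s=\{x\in X:d_sx\in XD_{s-1}\}$. Multiplication by $d_s$ is invertible, so
\[
\dim XD_s-\dim XD_{s-1}=\dim X-\dim Y_s.
\]
Moreover, $d_sY_sB$ lies in both $d_sXB$ and $XBD_{s-1}$. Hence
\[
\dim XBD_s-\dim XBD_{s-1}\le\dim XB-\dim Y_sB.
\]
Applying \eqref{eq:max} and summing over $s$ proves the claim.

Taking $D=\spn\{1\},B,\dots,B^{h-1}$ in turn gives $\dim XB^h\le\beta^h\dim X$. Let $S$ be the set of points at which some element of $X$ is nonzero. Then $XB^h=X\K^T$ has dimension $|S|$, which gives the first bound.

For the second, the choice of $X$ gives
\[
(\beta-1)\dim X\ge\beta\dim X-\dim XB\ge\beta\dim A-\dim AB.
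\]
Thus $(\beta-1)(\dim A-\dim X)\le\dim AB-\dim A$. As $X$ vanishes outside $S$, we have $\dim A|_{T\setminus S}\le\dim A-\dim X$.
\end{proof}

\subsection{Layers and potential}

We call $A\subseteq\K^T$ \textsf{balanced with density $\theta>0$} if $\dim A=\theta|T|$ and $\dim A|_S\ge\theta|S|$ for all $S\subseteq T$. Its \textsf{potential} is $|T|\ln(1/\theta)$.

Any subspace $A$ that is nonzero at every point can be split into balanced \textsf{layers}. Choose a nonempty $T_1\subseteq T$ that minimizes $\theta_1=\dim A|_{T_1}/|T_1|$, breaking ties by a fixed rule. The first layer is $A|_{T_1}$. Then repeat on $T\setminus T_1$ with the space $A'$ of elements of $A$ that vanish on $T_1$. For $S\subseteq T\setminus T_1$,
\[
\dim A'|_S=\dim A|_{T_1\cup S}-\dim A|_{T_1}\ge\theta_1|S|.
\]
So the densities satisfy $\theta_1\le\theta_2\le\cdots$, and
\begin{equation}\label{eq:layers}
\dim A|_{T_1\cup\dots\cup T_j}=\theta_1|T_1|+\dots+\theta_j|T_j|.
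\end{equation}
Let $\Phi(A)$ be the total potential of the layers.

If $A$ is balanced with density $\theta$ and $1\in B$, then $A\subseteq AB$. All layers of $AB$ therefore have density at least $\theta$, and $\Phi(AB)\le\Phi(A)$. The next lemma gives a definite decrease.

\begin{lemma}\label{lem:step}
Let $A\subseteq\K^T$ be balanced with density $\theta\le19/20$. Let $B_1,\dots,B_s$ be subspaces that contain $1$ and satisfy $(B_1+\dots+B_s)^h=\K^T$. Put $\delta=1/(2000s^2h)$. Then $\Phi(AB_u)\le(1-\delta^2)\Phi(A)$ for some $u$.
\end{lemma}

\begin{proof}
Let $t=|T|$. It suffices to find $u$ such that the layers of $AB_u$ with density at least $\theta^{1-\delta}$ cover $\delta t$ or more points. Suppose that there is no such $u$.

Let $L_u$ be the set covered by the other layers of $AB_u$. These layers come first, so \eqref{eq:layers} gives $\dim(AB_u)|_{L_u}\le\theta^{1-\delta}t$. Put $L=\bigcap_uL_u$, so that $|L|\ge(1-s\delta)t$. Let $A'=A|_L$ and $B=(B_1+\dots+B_s)|_L$. Since $A$ is balanced,
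\[
(1-s\delta)\theta t\le\dim A'\le\theta t.
\]
The space $A'B$ is the sum of the $s$ spaces $(AB_u)|_L$, each of which contains $A'$. Hence
\[
\dim A'B-\dim A'\le s\,\theta t\,(\theta^{-\delta}-1+s\delta).
\]

Apply Lemma~\ref{lem:plun} on $L$ with $\beta=\theta^{-1/(2h)}$. The resulting set $S$ has at most $\sqrt\theta\,t$ points. Since $A$ is balanced, $\dim A|_{L\setminus S}\ge\theta t(1-s\delta-\sqrt\theta)$. Comparing this with the upper bound from the lemma gives
\[
1-s\delta-\sqrt\theta\le\frac{s(\theta^{-\delta}-1)+s^2\delta}{\beta-1}.
\]
By concavity, $\theta^{-\delta}-1=\beta^{2h\delta}-1\le2h\delta(\beta-1)$. Also, $\theta\le19/20$ implies $\beta-1\ge1/(40h)$ and $1-\sqrt\theta\ge1/40$. Therefore
\[
\frac1{40}\le s\delta+2sh\delta+40s^2h\delta\le\frac{43}{2000},
\]
which is false.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:isolate}}\label{sec:process}

\paragraph*{The layer process.}
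Let $t=|T|$. We start with $A=\spn\{1\}$ and multiply it by the spaces $B_W(i)$, one window $W$ at a time. We maintain an ordered partition $T_1,T_2,\dots$ of $T$ and balanced spaces $A_j\subseteq\K^{T_j}$ with the following property:
\begin{quote}
every element of $A_j$ is the restriction of an element of $A$ that vanishes on $T_1\cup\dots\cup T_{j-1}$.
\end{quote}
Initially there is one part, of density $1/t$. When $A$ is multiplied by $B$, we replace each $A_j$ by the layers of $A_j\cdot B|_{T_j}$, in their order. This preserves the property.

Let $\Psi$ be the total potential of the parts. It starts at $t\ln t$ and never increases. The property implies $\dim A\ge\sum_j\dim A_j$. Since $1-\theta\le\ln(1/\theta)$, we get
\begin{equation}\label{eq:codim}
\codim A\le\Psi.
\end{equation}
Call a part \textsf{active} if its density is at most $19/20$. The inactive parts have total potential at most $t\ln(20/19)\le t/19$.

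\paragraph*{The effect of one window.}
Let $W$ be a window of length $\kappa$, and let $\bar\imath=n-1-i$. Each digit of $\bar\imath$ equals $p-1$ minus the corresponding digit of $i$. So every number supported on $W$ is a sum $j+j'$ of numbers supported on $W$ with $j\preceq i$ and $j'\preceq\bar\imath$. By \eqref{eq:interp},
\[
B_W(i)\,B_W(\bar\imath)=\K^T.
\]

Apply Lemma~\ref{lem:step} to an active part with $s=h=2$, so that $\delta=1/16000$. At least one of $i$ and $\bar\imath$ multiplies the potential of that part by at most $1-\delta^2$. The digits in $W$ are independent of the earlier windows, and complementing them preserves their distribution. Conditioned on the earlier windows, the new potential $\Psi'$ therefore satisfies
\[
\E\Psi'-\frac t{19}\le\Big(1-\frac{\delta^2}2\Big)\Big(\Psi-\frac t{19}\Big).
\]
After $r_0=O(\log\log(4K))$ windows we have $\E\Psi\le t/4$. By \eqref{eq:codim}, $\E\codim A\le t/4$.

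\paragraph*{From dimension to isolation.}
Let $r=2r_0$. Write $B_J(i)=AA'$, where $A$ and $A'$ each come from $r_0$ windows. Let $S$ be the set of points that $AA'$ does not isolate. It is the union of the supports of the vectors orthogonal to $AA'$. Since $\K$ is infinite, one such vector $a$ has support exactly $S$.

The spaces $A|_S$ and $A'|_S$ are orthogonal under the nondegenerate form $\sum_{z\in S}a_zu_zv_z$. Thus
\[
(|S|-\codim A)+(|S|-\codim A')\le\dim A|_S+\dim A'|_S\le|S|.
\]
It follows that $\E|S|\le\E\codim A+\E\codim A'\le t/2$. Some point therefore lies in $S$ with probability at most $1/2$. \qed

\section{Codes with polylogarithmic query complexity}\label{sec:polylog}

We now prove Theorem~\ref{thm:polylog}. We use the same process, but we ask each window for much less progress and obtain it with much higher probability.

Put $L=\log n$ and $K=\lfloor2L^a\rfloor$. By Proposition~\ref{prop:local}, we may assume that $C$ has locality $K$. Fix a check $\sum_{z\in T}a_zf(z)=0$ with all $a_z\ne0$ and $1\le t=|T|\le K$. Set
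\[
\kappa=\lceil\log_pK\rceil,\qquad\gamma=\Big\lfloor\frac{\log_pL}8\Big\rfloor,\qquad m=\Big\lfloor\frac{\ell}{4\kappa}\Big\rfloor=(1-o(1))\frac{L}{4a\log L}.
\]
For large $n$ we have $1\le\gamma\le\kappa$. Choose $2m$ disjoint windows of length $2\kappa$. Let $A(i)$ and $A'(i)$ be the products of the spaces $B_W(i)$ over the first $m$ and the last $m$ windows.

\paragraph*{Reduction to a tail bound.}
Since $w=1$, each eigenspace $C_\mu$ involves a single exponent, except for one that may involve both $0$ and $n-1$. Hence $\dim C$ is at most $2$ plus the number of monomials $y^i$ in $C$.

If $y^i\in C$, then \eqref{eq:coef} shows that the vector $(a_z)$ is orthogonal to $A(i)A'(i)$. As above, this implies $\dim A(i)+\dim A'(i)\le t$. So one of the two spaces has codimension at least $t/2$. It suffices to prove
\begin{equation}\label{eq:tail}
\Pr_i[\codim A(i)\ge t/2]\le n^{-(1-o(1))/(64a)},
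\end{equation}
since the same proof applies to $A'(i)$.

\paragraph*{One window and one part.}
Run the process of Section~\ref{sec:process}, and put $\delta=1/(2000\kappa^3p^\gamma)$. Fix an active part and the next window $W$. Call an assignment of digits to $W$ \textsf{bad} for this part if it leaves more than a $1-\delta^2$ fraction of the part's potential. We claim that a random assignment is bad with probability at most $p^{-\gamma}$.

Suppose not. For each of the top $\kappa$ positions $d$ of $W$, some bad assignment has a nonzero digit at a position $d'$ with $d-\gamma<d'\le d$. Otherwise all bad assignments would vanish on these $\gamma$ positions. Choose one such assignment for each $d$, and let $B$ be the sum of the $\kappa$ corresponding spaces.

We have $z^{p^{d'}}\in B$, so $z^{ep^d}\in B^{p^\gamma}$ for $0\le e<p$. Multiplying over the $\kappa$ positions and using \eqref{eq:interp} gives $B^{\kappa p^\gamma}=\K^T$. Lemma~\ref{lem:step}, with $s=\kappa$ and $h=\kappa p^\gamma$, now says that one of the chosen assignments is not bad. This contradiction proves the claim.

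\paragraph*{All windows.}
Suppose that $\Psi\ge t/2$. Then the active parts have total potential at least $t/4$. Say that the next window \textsf{fails} if the parts for which it is bad carry more than half of this potential. By Markov's inequality, this has conditional probability at most $2p^{-\gamma}$. A window that does not fail lowers $\Psi$ by at least $\delta^2t/8$.

Since $\Psi$ starts at $t\ln t$, the number of windows that do not fail while $\Psi\ge t/2$ is at most
\[
8\delta^{-2}\ln K\le L^{1/4}(\log L)^{O(1)}\le m/2.
\]
If $\codim A(i)\ge t/2$, then $\Psi\ge t/2$ throughout, by \eqref{eq:codim}. In that case at least $m/2$ windows fail. The probability of this is at most
\[
2^m(2p^{-\gamma})^{m/2}=2^{-(1-o(1))\,m\log L/16}=n^{-(1-o(1))/(64a)}.
\]
This proves \eqref{eq:tail} and Theorem~\ref{thm:polylog}. \qed

\section{Matching codes}\label{sec:examples}

The codes in this section are known. In each case $Q$ is a power of $2$ and $n=Q^m$. We identify $\F_Q^m$ with $\F_n$, so that multiplication by $g$ is an invertible $\F_Q$-linear map.

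\paragraph*{Multiplicity codes.}
A symbol lists the Hasse derivatives of order less than $s$ of a low-degree polynomial $P$ at one point \cite{KSY14}. Translations permute these symbols. The derivatives of $P(gy)$ at $y$ are a fixed invertible linear function of the derivatives of $P$ at $gy$. So the code satisfies Definition~\ref{def:inv}. By \cite[Lemma 3.3 of the arXiv version]{KMRS17}, suitable parameters give rate $1-1/\log n$, with both $w$ and the query complexity of correction at most $\exp(O(\sqrt{\log n\log\log n}))$. Compare Theorem~\ref{thm:main}.

\paragraph*{Lifted codes.}
Let $Q=2^\kappa$ and $m\ge2$. Take the functions $\F_n\to\F_Q$ that sum to zero on every $\F_Q$-line \cite{GKS13}. Reading a random line corrects one error with $Q-1$ queries.

We recall the rate calculation. After extending scalars, $y^i$ is a codeword if no positive $j\preceq i$ is divisible by $Q-1$. Put $h=\lceil\log m\rceil$. Suppose that the digits of $i$ vanish in $h$ consecutive residue classes of positions modulo $\kappa$. Then every positive $j\preceq i$, multiplied by a suitable power of $2$, is congruent modulo $Q-1$ to a positive integer at most $m(2^{\kappa-h}-1)<Q-1$. So the rate is at least
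\[
1-(1-2^{-hm})^{\lfloor\kappa/h\rfloor}.
\]
This tends to $1$ for $m=\lfloor\log\kappa/(2\log\log\kappa)\rfloor$, and then $Q=n^{O(\log\log\log n/\log\log n)}$. Compare Theorem~\ref{thm:scalar}.

\paragraph*{Reed--Muller codes.}
Fix $a>1$ and take $Q=\Theta((\log n)^a)$ with $Q\le(\log n)^a$. Polynomials of total degree at most $Q-2$ can be corrected along lines with fewer than $Q$ queries. Their dimension is $\binom{Q-2+m}{m}=n^{1-1/a+o(1)}$. Compare Theorem~\ref{thm:polylog}.

\section{Open Questions}\label{sec:open}

\begin{itemize}
\item Is there any LCC or LDC of constant rate with $\exp((\log n)^c)$ queries for some $c<1/2$? By Theorem~\ref{thm:main}, it cannot be obtained by amplifying the distance of a linear affine-invariant code of fixed characteristic that reads so few field elements.
\item Does Theorem~\ref{thm:main} hold for LCCs that are invariant under translations alone? Our proof needs dilations to separate the exponents.
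\item Can the $\log\log n$ factors between Theorem~\ref{thm:main} and multiplicity codes be removed? Does Theorem~\ref{thm:polylog} extend to polylogarithmic $w$?
\end{itemize}

\end{document}
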